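\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cH}{\mathcal{H}}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}{Claim}

\title{Properly colored and rainbow Hamilton cycles in hypergraphs:\\ the right exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how often a color may be repeated in an edge coloring of the complete $k$-uniform hypergraph on $n$ vertices if a rainbow, or a properly colored, Hamilton $\ell$-overlapping cycle is to be guaranteed. For tight cycles the answer is $n^{\lfloor 2k/3\rfloor}$, whereas the bound of Dudek, Frieze and Ruci\'nski from 2012 is linear in $n$. In general it is $n^{k-q}$, where $q=\lceil \lfloor k/(k-\ell)\rfloor/3\rceil$.
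\end{abstract}

\section{Introduction}

How restricted must an edge coloring of a complete hypergraph be in order to contain a Hamilton cycle without color conflicts? We answer this question, up to a constant factor, for every uniformity and every overlap.

Let $1\le \ell<k$. A \emph{$(k,\ell)$-cycle} is a $k$-graph with a cyclic ordering of its vertices in which each edge is a segment of $k$ vertices and consecutive edges have exactly $\ell$ vertices in common. A \emph{$(k,\ell)$-path} is defined in the same way from a linear ordering. These cycles and paths are \emph{loose} for $\ell=1$ and \emph{tight} for $\ell=k-1$. A spanning $(k,\ell)$-cycle is a \emph{Hamilton $(k,\ell)$-cycle}; in an $n$-vertex $k$-graph it can exist only if $(k-\ell)\mid n$. We write $\delta_s(\cH)$ and $\Delta_s(\cH)$ for the least and the greatest number of edges of $\cH$ containing a set of $s$ vertices.

A \emph{colored $k$-graph} $(\cH,\phi)$ is a $k$-graph with a map $\phi$ from its edges to $\mathbb N$, and $\cH_i$ denotes the $k$-graph of edges of color $i$. The coloring is \emph{locally $t$-bounded} if $\Delta_1(\cH_i)\le t$ for all $i$, and \emph{globally $t$-bounded} if $|\cH_i|\le t$ for all $i$. A subhypergraph is \emph{properly colored} if its intersecting edges have distinct colors, and \emph{rainbow} if all its edges do.

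For graphs the order of magnitude has long been known. Answering a question of Daykin~\cite{daykin}, Bollob\'as and Erd\H os~\cite{be} and Chen and Daykin~\cite{cd} found a properly colored Hamilton cycle in every locally $cn$-bounded coloring of $K_n$, for some $c>0$. Lo~\cite{lo} later obtained the asymptotically best constant. The rainbow counterpart, conjectured by Hahn and Thomassen~\cite{ht}, was proved by Albert, Frieze and Reed~\cite{afr}. For the complete $k$-graph $K_n^{(k)}$ the known bounds are as follows.

\begin{theorem}\label{known}
For all $1\le\ell<k$ there is $c>0$ such that the following holds for every coloring of $\cH=K_n^{(k)}$, where $n$ is large and divisible by $k-\ell$.
\begin{enumerate}
\item \emph{\cite{dfr}} If the coloring is locally (globally) $cn^{k-\ell}$-bounded, then there is a properly colored (rainbow) Hamilton $(k,\ell)$-cycle.
\item \emph{\cite{df}} For the properly colored cycle it suffices that $\Delta_\ell(\cH_i)\le cn^{k-\ell}$ for all $i$.
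\end{enumerate}
\end{theorem}

The same exponent $k-\ell$ appears in later work. Kam\v cev, Sudakov and Volec~\cite{ksv} extended part~1 to all bounded-degree $k$-graphs whose edges pairwise share at most $\ell$ vertices, and showed that the exponent is best possible for this wider class. Antoniuk, Kam\v cev and Ruci\'nski~\cite{akr} extended part~2 to hosts satisfying Dirac-type conditions, for $\ell=k-1$ and for $\ell<k/2$. Rainbow results for such hosts were proved for factors in~\cite{ckpy} and for loose cycles in~\cite{kmp}.

For loose cycles the exponent in part~1 is clearly optimal. For $\ell\ge2$ its optimality has been an open problem since~\cite{dfr}, and the tight case is described in~\cite{akr} as wide open. We show that it is not optimal for any $\ell\ge 2$, and we find the true value. Throughout the paper,
\[
m=k-\ell,\qquad r=\left\lfloor \frac km\right\rfloor,\qquad q=\left\lceil \frac r3\right\rceil .
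\]
Since $r\le \ell+1$, we have $q\le \ell$, with equality only for $\ell=1$.

\begin{theorem}\label{main}
For all $1\le\ell<k$ there exist $c>0$ and $n_0$ with the following property. Let $(\cH,\phi)$ be a colored $k$-graph on $n\ge n_0$ vertices, where $(k-\ell)\mid n$, such that
\begin{equation}\label{setup}
\delta_1(\cH)\ge(1-c)\binom{n-1}{k-1}\qquad\text{and}\qquad \Delta_q(\cH_i)\le cn^{k-q}\quad\text{for all } i.
\end{equation}
Then $(\cH,\phi)$ has a properly colored Hamilton $(k,\ell)$-cycle. If, in addition, $|\cH_i|\le cn^{k-1}$ for all $i$, then it has a rainbow one.
\end{theorem}

As $\Delta_q(\cH_i)\le n^{\ell-q}\Delta_\ell(\cH_i)$, this contains Theorem~\ref{known}. Our second result shows that just above the new bound there may be no properly colored cycles of any length, and no long properly colored paths.

\begin{theorem}\label{lower}
Let $k/2\le \ell<k$. For all positive integers $a$ and $n$ there is a globally $a^qn^{k-q}$-bounded coloring of $K_n^{(k)}$ with no properly colored $(k,\ell)$-cycle, and with no properly colored $(k,\ell)$-path of more than $6r\lceil n/a\rceil$ edges.
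\end{theorem}

For $\ell<k/2$ we have $q=1$, and there are trivial obstructions. A single color gives a locally $n^{k-1}$-bounded coloring, and $n/m-1$ colors used equally often give a globally $O(n^{k-1})$-bounded one. Hence the problem is settled in all cases.

\begin{cor}\label{cor}
Fix $1\le\ell<k$ and let $(k-\ell)\mid n$. The largest $t$ such that every locally $t$-bounded coloring of $K_n^{(k)}$ contains a properly colored Hamilton $(k,\ell)$-cycle is $\Theta(n^{k-q})$. The same holds for globally $t$-bounded colorings and rainbow cycles. In particular, both thresholds are $\Theta(n^{\lfloor 2k/3\rfloor})$ for tight cycles and $\Theta(n^{k-1})$ whenever $\ell<3k/4$.
\end{cor}

Under~\eqref{setup} a random Hamilton cycle may have linearly many color conflicts, so the Local Lemma cannot be applied to the cycle itself. We use it only to remove the conflicts between edges that share $q$ vertices or none. Ramsey's theorem then cuts the whole vertex set into a cyclic chain of blocks, inside which the color of an edge is governed by its vertices of certain fixed ranks. What remains is a problem about sequences of numbers. A cyclic sequence must somewhere turn from decreasing to increasing, and such a turn can always be made without a conflict when more than $q$ ranks govern the color. With $q$ ranks it may be impossible, which gives Theorem~\ref{lower}.

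Several ingredients have precedents. The Local Lemma for random bijections is due to Lu and Sz\'ekely~\cite{ls}. Random partitions into pieces of constant size were used by Kelly, M\"uyesser and Pokrovskiy~\cite{kmup}. Our chain of blocks is in the spirit of the blow-up covers of Lang and Sanhueza-Matamala (see~\cite{lsm}). Proposition~\ref{kernel} is a variant of the canonical Ramsey theorem of Erd\H os and Rado~\cite{er}, and the coloring in Theorem~\ref{lower} is a rounded version of one of their canonical colorings.

Section~\ref{sec:prelim} collects the tools. We prove Theorem~\ref{main} in Section~\ref{sec:upper} and Theorem~\ref{lower} in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

Let $\pi$ be a uniformly random bijection between two $n$-element sets $X$ and $Y$. A \emph{canonical event} states that $\pi$ extends a given injection $\tau\colon S\to Y$, where $S\subset X$. It \emph{involves} the elements of $S$ and of $\tau(S)$. The next statement is immediate from the lopsided Local Lemma and the negative dependency graph of~\cite{ls}; see \cite[Section~2]{ksv}.

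\begin{prop}[\cite{ls}]\label{lll}
Consider a family of canonical events, each with $1\le |S|\le d$. Suppose that for every element of $X$ or $Y$, the probabilities of the events involving it sum to at most $1/(8d)$. Then with positive probability none of the events occurs. \qed
\end{prop}

The \emph{rank} of an element in a finite linearly ordered set is $i$ if it is the $i$-th smallest. We will often use the fact that two linear orders which agree on the intersection of their domains have a common extension. We call this \emph{gluing}.

Fix a linear order on the vertices of a colored $k$-graph. Let $A,Z,B$ be disjoint sets with $|Z|\le1$ such that every $k$-subset of $A\cup Z\cup B$ is an edge. An \emph{isomorphism} is a bijection between two subsets of $A\cup Z\cup B$ which maps $A$ into $A$ and $B$ into $B$, is increasing on each of these two parts, and fixes $Z$. The triple $(A,Z,B)$ is \emph{homogeneous} if
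\[
\phi(e)=\phi(f)\iff \phi(\theta(e))=\phi(\theta(f))
\]
for all edges $e,f\subset A\cup Z\cup B$ and all isomorphisms $\theta$ defined on $e\cup f$. A set $A$ is homogeneous if $(A,\emptyset,\emptyset)$ is.

\begin{prop}\label{ramsey}
For every $t$ there is $R=R(k,t)$ such that the following holds in every colored complete $k$-graph.
\begin{enumerate}[(a)]
\item If $A,Z,B$ are disjoint, $|A|,|B|\ge R$ and $|Z|\le1$, then there are $t$-sets $A'\subset A$ and $B'\subset B$ for which $(A',Z,B')$ is homogeneous.
\item Every set of at least $R$ vertices contains a homogeneous $t$-set.
\item If $A$ and $B$ are subsets of a homogeneous set and one of them lies entirely below the other, then $(A,\emptyset,B)$ is homogeneous.
\end{enumerate}
\end{prop}

\begin{proof}
For $2k$-sets $S\subset A$ and $T\subset B$, record up to isomorphism which $k$-subsets of $S\cup Z\cup T$ have equal colors. The number of possible records depends only on $k$. By the product Ramsey theorem \cite[Section~5.1]{grs}, there are subsets of $A$ and $B$ of size $t+2k$ on which the record is constant. Remove the $2k$ largest vertices from each to get $A'$ and $B'$. Given $e,f$ and $\theta$ within $A'\cup Z\cup B'$, complete $e\cup f$ and $\theta(e\cup f)$ to sets of the form $S\cup Z\cup T$ by adding $Z$ and the same removed vertices. Then $\theta$ extends to these sets, which proves (a). Part (b) follows after doubling $R$. Part (c) holds because every isomorphism of $(A,\emptyset,B)$ is increasing.
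\end{proof}

The \emph{type} of an edge $e\subset A\cup Z\cup B$ is $(|e\cap A|,|e\cap Z|,|e\cap B|)$.

\begin{prop}\label{kernel}
Let $(A,Z,B)$ be homogeneous, with $|A|,|B|>2k$, and suppose that no two of its edges which share exactly $q$ vertices have the same color. Then one can assign two sets of ranks $I_A,I_B$ to each type so that the following holds. Let the \emph{kernel} $K(e)$ consist of the vertices whose rank in $e\cap A$ belongs to $I_A$ and the vertices whose rank in $e\cap B$ belongs to $I_B$. Then
\begin{enumerate}[(i)]
\item $\phi(e)=\phi(f)$ implies $K(e)=K(f)$, and
\item $|K(e)|+|e\cap Z|>q$ for every edge $e$.
\end{enumerate}
The kernels of the edges inside $A$ depend only on the coloring of these edges, and likewise for $B$.
\end{prop}

\begin{proof}
Fix a type and a rank $i$. Consider the pairs of edges of this type which differ only in their vertex of rank $i$ in $A$. All such unordered pairs are isomorphic, so either all of them are monochromatic or none is. Put $i$ into $I_A$ if none is, and define $I_B$ similarly. The last sentence of the proposition is then clear. Call the vertices of $e\setminus (K(e)\cup Z)$ \emph{free in $e$}.

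To prove (i), let $\phi(e)=\phi(f)$ and $x\in K(e)$. As $|A|,|B|>2k$, we may replace $(e,f)$ by an isomorphic pair so that some vertex $x'\notin e\cup f$ is next to $x$ in the order of its part. If $x\notin f$, then $(e-x+x',f)$ is isomorphic to $(e,f)$. Hence $\phi(e-x+x')=\phi(f)=\phi(e)$, contrary to $x\in K(e)$. So the kernel of an edge lies in every edge of the same color. If $x$ were free in $f$, then $f-x+x'$ would be an edge of color $\phi(e)$ avoiding $x$, which we have just excluded. Thus $K(e)\subset K(f)$, and (i) follows by symmetry.

For (ii), take an edge $e$ of the given type in which every vertex outside $Z$ has a successor in its part that does not belong to $e$. If (ii) fails, then $e$ has at least $k-q$ free vertices. Replace $k-q$ of them by their successors, one at a time. Each replacement preserves the type, the ranks and the color. The resulting edge shares exactly $q$ vertices with $e$, a contradiction.
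\end{proof}

We finish with the notation for paths. Integers are called \emph{positions}, and the sets
\[
W_j=\{jm+1,\dots,jm+k\}
\]
are called \emph{windows}. The edges of a $(k,\ell)$-path are obtained by placing vertices on the positions of consecutive windows. For a cycle on $n$ vertices, positions are taken modulo $n$. Each position lies in either $r$ or $r+1$ windows. The last $m$ positions of a window lie in no earlier window, and its first $m$ positions lie in no later one.

\section{Hamilton cycles in bounded colorings}\label{sec:upper}

We derive Theorem~\ref{main} from three lemmas, which are proved in the subsections below. Given a partition $U_1,\dots,U_M$ of the vertex set, indexed cyclically, call a set \emph{local} if it lies in some $U_i\cup U_{i+1}$.

\begin{lemma}[Localizing Lemma]\label{local}
For every $s$ there is $c>0$ such that, if $n$ is large and \eqref{setup} holds, then $V(\cH)$ has a partition $U_1,\dots,U_M$ with $s\le|U_i|\le 2s$ in which
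\begin{enumerate}[(a)]
\item every local $k$-set is an edge, and
\item no two local edges sharing exactly $q$ vertices have the same color.
\end{enumerate}
If $|\cH_i|\le cn^{k-1}$ for all $i$, then we may also require that
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item no two disjoint local edges have the same color.
\end{enumerate}
\end{lemma}

The second lemma covers every vertex by homogeneous triples.

\begin{lemma}[Chain Lemma]\label{chain}
For every $t$ there is $s$ with the following property. If $U_1,\dots,U_M$ is a partition with $|U_i|\ge s$ in which every local $k$-set is an edge, then $V(\cH)$ has a partition $A_1,Z_1,\dots,A_N,Z_N$, indexed cyclically, such that for all $j$ we have $|A_j|\ge t$ and $|Z_j|\le 1$, the set $A_j\cup Z_j\cup A_{j+1}$ is local, and $(A_j,Z_j,A_{j+1})$ is homogeneous.
\end{lemma}

The third lemma tells us how to pass through one block $A_j$. Given $I\subset[k]$ and a linear order on $W_0\cup\dots\cup W_h$, let the \emph{kernel} $K_j$ be the set of positions whose rank in $W_j$ belongs to $I$. The order is an \emph{$I$-bridge} if
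\begin{enumerate}[(B1)]
\item the kernels $K_0,\dots,K_h$ are distinct,
\item $K_j\not\subset W_0$ for all $j>0$, and
\item $K_j\not\subset W_h$ for all $j<h$.
\end{enumerate}

\begin{lemma}[Bridge Lemma]\label{bridge}
There is $h_0\ge k$ such that for every $h\ge h_0$ and every $I\subset[k]$ with $|I|>q$, any two linear orders on $W_0$ and $W_h$ extend to an $I$-bridge on $W_0\cup\dots\cup W_h$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $t=(h_0+2)m+2k$, take $s$ from Lemma~\ref{chain}, and take $c$ from Lemma~\ref{local}. These two lemmas give a partition $A_1,Z_1,\dots,A_N,Z_N$. By Lemma~\ref{local}(b), Proposition~\ref{kernel} applies to each triple $(A_j,Z_j,A_{j+1})$. An edge inside $A_j$ has the same kernel in both triples containing $A_j$.

Split the $n$ positions of the cycle into consecutive intervals of sizes $|A_1|,|Z_1|,\dots,|A_N|,|Z_N|$, and let $J_j$ be the interval reserved for $A_j$. We will choose a linear order on each $J_j$ and place $A_j$ on $J_j$ by the increasing bijection. Since $t>2k$, any two intersecting windows lie within the positions of one triple. In particular, every window becomes a local edge, and we obtain a Hamilton $(k,\ell)$-cycle. We identify positions with the vertices placed on them.

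Fix one interval $J=J_j$. The type of a window does not depend on the orders chosen. So for each window $W$ meeting $J$ we know in advance the set $I(W)$ of ranks in $W\cap J$ which will be taken by kernel vertices. For all windows inside $J$ this is the same set $I$, and $|I|>q$ by Proposition~\ref{kernel}(ii). Renumber these windows as $W_0,\dots,W_h$, and note that $h\ge h_0$.

Let $J^-$ be the part of $J$ up to the end of $W_0$. Order $J^-$ by inserting its positions one by one from left to right. If the current position is the last position of a window $W$ with $I(W)\ne\emptyset$, insert it so that its rank in $W\cap J$ belongs to $I(W)$. Symmetrically, order the part $J^+$ of $J$ from the beginning of $W_h$ onwards, working from right to left and using the first positions of windows. Extend the resulting orders on $W_0$ and $W_h$ to an $I$-bridge by Lemma~\ref{bridge}, and glue the three orders.

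Suppose that two intersecting windows $W$ and $W'$, with $W$ starting first, receive the same color. By Proposition~\ref{kernel} they have a common kernel $K\subset W\cap W'$, and $|K|\ge q\ge1$. Let $J$ be one of the intervals $J_j$ which meets $K$, and use the above notation for it.

Assume that $W$ begins before $J$. If $W'$ ends in $J^-$, then $I(W')\neq\emptyset$, so the last position of $W'$ belongs to $K$. But this position is not in $W$. If $W'$ ends after $J^-$, then it is one of $W_1,\dots,W_h$, and $K\subset W\cap W'\subset W_0$, contrary to (B2). In the same way, using $J^+$ and (B3), we see that $W'$ cannot end after $J$. Hence both windows lie inside $J$, contrary to (B1).

Thus the cycle is properly colored. All its edges are local, so under condition (c) of Lemma~\ref{local} it is rainbow.
\end{proof}

\subsection{Localizing and Chain Lemmas}

\begin{proof}[Proof of Lemma~\ref{local}]
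Split $[n]$ into intervals of sizes between $s$ and $2s$, and define local subsets of $[n]$ accordingly. Let $U_1,\dots,U_M$ be the images of the intervals under a uniformly random bijection $[n]\to V(\cH)$. A violation of (a), (b) or (c) is witnessed by a canonical event whose domain is a local $k$-set or the union of two such sets. The domain has size $d=k$, $d=2k-q$ or $d=2k$, respectively, and the event has probability at most $2n^{-d}$.

The table bounds the numbers of possible domains and images, up to factors depending only on $k$ and $s$.
\[
\begin{array}{c|cc|cc}
 &\multicolumn{2}{c|}{\text{domains}}&\multicolumn{2}{c}{\text{images}}\\
 &\text{at a given position}&\text{in total}&\text{at a given vertex}&\text{in total}\\ \hline
\text{(a)}&1&n&cn^{d-1}&cn^{d}\\
\text{(b)}&1&n&cn^{d-1}&cn^{d}\\
\text{(c)}&n&n^2&cn^{d-2}&cn^{d-1}
\end{array}
\]
The domain counts hold because each position lies in a bounded number of local $k$-sets. In row (a), a vertex lies in at most $cn^{k-1}$ non-edges. In rows (b) and (c), first choose an edge containing the given vertex, in at most $n^{k-1}$ ways. The other edge has the same color. It can be chosen in at most $\binom kq cn^{k-q}$ ways in row (b), and in at most $cn^{k-1}$ ways in row (c).

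Consequently, the probabilities of the events involving a given position, or a given vertex, sum to $O(c)$. For small $c$, Proposition~\ref{lll} completes the proof. Row (c) is omitted if the global bound is not assumed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{chain}]
Let $t'=\max\{R(k,t),2t\}$, $R'=R(k,2t')$ and $s=(2t'+1)R'$. From each $U_i$ remove homogeneous sets of size $2t'$ until fewer than $R'$ vertices remain. At least $R'$ sets are removed from $U_i$, so its remaining vertices can be assigned to distinct removed subsets of $U_i$. List all removed sets as $X_1,X_2,\dots$, first those from $U_1$, then those from $U_2$, and so on cyclically. Let $Y_j$ consist of the vertex assigned to $X_j$, or be empty if there is none.

Split $X_j$ into its lower half $X_j^-$ and its upper half $X_j^+$. The set $X_j\cup Y_j\cup X_{j+1}$ is local. By Proposition~\ref{ramsey}(a), there are $t$-sets $C_j\subset X_j^+$ and $B_{j+1}\subset X_{j+1}^-$ such that $(C_j,Y_j,B_{j+1})$ is homogeneous. Now replace each $X_j$ by the four blocks
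\[
B_j,\qquad X_j^+\setminus C_j,\qquad X_j^-\setminus B_j,\qquad C_j,
\]
with empty sets between them and with $Y_j$ after the last one. Each block has at least $t$ vertices. Consecutive blocks within $X_j$ lie in different halves, so Proposition~\ref{ramsey}(c) shows that the remaining triples are homogeneous too.
\end{proof}

\subsection{Bridges for tight paths}\label{sec:tightbridge}

Call a window \emph{fresh} if its kernel contains one of its last $m$ positions, and \emph{expiring} if its kernel contains one of its first $m$ positions. The kernel of a fresh window lies in no earlier window, and the kernel of an expiring window lies in no later one. This gives a simple sufficient condition.
\begin{itemize}
\item[$(*)$] Let $h\ge3k$. If every $W_j$ with $j>0$ which avoids $W_h$ is fresh, and every $W_j$ with $j<h$ which avoids $W_0$ is expiring, then the order is a bridge.
\end{itemize}
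Indeed, two intersecting windows either both avoid $W_0$ or both avoid $W_h$.

In this subsection $m=1$, so $W_j=\{j+1,\dots,j+k\}$ and $|I|>\lceil k/3\rceil$. We describe orders by sequences $(x_p)$ of distinct rational numbers. A sequence is \emph{good} if its windows have distinct kernels. The first claim leads from an arbitrary order to a decreasing one.

\begin{claim}\label{descent}
Suppose that $I$ contains ranks $i<i'\le k/2+1$. Then every sequence $x_1,\dots,x_k$ extends to an infinite good sequence in which $W_1,\dots,W_{k-1}$ are fresh and $x_{3k}>x_{3k+1}>\cdots$.
\end{claim}

\begin{proof}
Let $y_j$ denote the term of rank $i'$ in $W_j$, and call a position \emph{high} in $W_j$ if its term is at least $y_j$. In passing from $W_{j-1}$ to $W_j$, position $j$ leaves and position $j+k$ enters. If $j\ge k$ and $j$ is high in $W_{j-1}$, choose $x_{j+k}$ smaller than all previous terms. In all other cases choose it to have rank $i$ in $W_j$, which makes $W_j$ fresh.

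Since $i<i'$, the new term is always smaller than $y_{j-1}$. If $j$ is high in $W_{j-1}$, it follows that $y_j<y_{j-1}$. If not, then $y_j=y_{j-1}$ and $W_j$ is fresh. Thus, if $K_{j'}=K_j$ with $j'<j$, then $y_{j'}=\dots=y_j$ and $W_j$ is fresh, which is impossible. So the sequence is good.

Now let $p\ge2k$. The window $W_{p-k}$ ends with $p$ and has $k-i'+1$ high positions, all of them strictly between $p-k$ and $p$. As $(y_j)$ is non-increasing, each of them stays high until it leaves, and is then replaced by a new minimum. These new minima all lie in $W_{p-1}=\{p,\dots,p+k-1\}$. Hence $p$ has rank at least $k-i'+2\ge i'$ in $W_{p-1}$, that is, it is high there. Therefore $x_{p+k}$ is smaller than all previous terms.
\end{proof}

The second claim provides the turn. This is where the fraction $1/3$ enters.

\begin{claim}\label{valley}
Let $b=\max I-1$. Suppose that $b\ge k/3$ and that either $|I|\ge3$ or $I=\{1,2\}$. Then there is a good two-way infinite sequence which is decreasing up to some position and increasing from some later position on.
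\end{claim}

\begin{proof}
Let $f=k-b$ and $a=\lceil f/2\rceil$, so that $a\le b$. The sequence is the concatenation $P,F,C,F',P'$ of the following pieces.
\begin{itemize}
\item $P$ is infinite to the left and decreasing; $P'$ is infinite to the right and increasing.
\item $F$ consists of $a$ increasing \emph{small} terms followed by $f-a$ decreasing \emph{medium} terms.
\item $F'$ consists of $f-a$ increasing medium terms followed by $a$ decreasing small terms.
\item $C$ has $b$ terms, and the ranks in $C$ of its first and last terms belong to $I$. This is possible because either $|I\cap[b]|\ge2$, or $b=1\in I$.
\end{itemize}
We make the terms of $C$ smaller than the small terms, these smaller than the medium terms, and these smaller than the terms of $P$ and $P'$.

For a window $W$, let $y(W)$ be its term of rank $b+1$. It belongs to the kernel, and it does not belong to $C$, since $C$ consists of the $b$ smallest terms of the whole sequence. Call $W$ \emph{left} if it ends before the last term of $C$, \emph{right} if it begins after the first term of $C$, and \emph{central} if it contains $C$. Every window is of exactly one of these kinds.

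Consider two consecutive left windows. As $F$ and $C$ have $k$ terms together, the leaving term belongs to $P$, and so it is the largest term of the first window. The entering term exceeds at most $b$ earlier terms: none if it is in $P$, at most $a$ if it is in $F$, and at most $b-1$ if it is in $C$. Hence $y$ strictly decreases along the left windows. Symmetrically, it strictly increases along the right windows.

A central window $W$ consists of the last $f-p$ terms of $F$, all of $C$, and the first $p$ terms of $F'$, for some $0\le p\le f$. Here $y(W)$ is the least term of $W$ outside $C$. If $p<a$ or $p>f-a$, then $W$ contains a small term. In that case $y(W)$ is either the first term of $W$, lying in $F$, or the last term of $W$, lying in $F'$, and so it determines $W$. At most one value of $p$ remains, and for it $y(W)$ is medium. Thus the central windows have distinct kernels.

Finally, we compare windows of different kinds. The kernel of a central window contains both end terms of $C$, and every other window misses one of them. A left window and a right window meet only inside $C$, whereas each kernel has a term outside $C$.
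\end{proof}

\begin{proof}[Proof of Lemma~\ref{bridge} for $m=1$]
Suppose first that $1,k\in I$. Put $W_0$ above all other positions and $W_h$ below all other positions, each in its prescribed order, and let the positions between them form a decreasing sequence. Then $(*)$ applies.

Now assume that $\{1,k\}\not\subset I$. Reversing all inequalities replaces $I$ by $\{k+1-i:i\in I\}$, so we may work with either set. If $|I|=2$, then $k=3$ and we may assume $I=\{1,2\}$. If $|I|\ge3$, we may assume that the second smallest element of $I$ is at most $(k+1)/2$. In both cases $\max I-1\ge |I|-1\ge k/3$, so Claims~\ref{descent} and~\ref{valley} apply.

Order the first $5k$ positions by Claim~\ref{descent}, starting from the prescribed order on $W_0$. Order the last $5k$ positions by the same claim read from right to left, starting from $W_h$. The first piece ends with $2k$ decreasing terms, and the last piece begins with $2k$ increasing terms. For every large $h$, a segment of the sequence from Claim~\ref{valley} fits between them, overlapping each of them in these $2k$ positions and agreeing with it there. Glue the three pieces. Any two intersecting windows lie in a common piece, which gives (B1). The windows $W_1,\dots,W_{k-1}$ are fresh and the later ones avoid $W_0$, which gives (B2). Property (B3) is symmetric.
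\end{proof}

\subsection{Bridges for general overlaps}

\begin{proof}[Proof of Lemma~\ref{bridge} for $m\ge2$]
Call the residue classes modulo $m$ \emph{tracks}. A track has the same number of positions in every window. This number, its \emph{width}, is $r$ or $r+1$, and some track has width $r$. Each track contains exactly one of the last $m$ positions of a window, and exactly one of the first $m$.

Given an ordering of the tracks, call an order on positions \emph{layered} if positions on earlier tracks are smaller than positions on later tracks. In a layered window, track $T$ takes the ranks in an interval $R_T$, and these intervals partition $[k]$. We claim that the tracks can be ordered so that either
\begin{itemize}
\item[$(\alpha)$] $I$ meets two of the intervals, or
\item[$(\beta)$] $I\subset R_T$ for a track $T$ of width $r$.
\end{itemize}
To see this, fix a track $T$ of width $r$ and order the other tracks arbitrarily. Insert $T$ as late as possible subject to $\min R_T\le\min I$. If $\min I\in R_T$, we are done. Otherwise the next track $T'$ has width $r+1$ and $\min I=\max R_T+1$. After $T$ and $T'$ are exchanged, $\min I$ is the largest element of $R_{T'}$. As $|I|\ge2$, we then have $(\alpha)$.

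Suppose first that the prescribed orders on $W_0$ and $W_h$ are layered. We construct a layered bridge, so it suffices to order each track, respecting the prescribed orders at both ends.

In case $(\alpha)$, let $i\in I\cap R_T$ and $i'\in I\cap R_{T'}$ with $T\ne T'$. Insert the positions of $T$ from left to right so that, in every $W_j$ with $j>0$ which avoids $W_h$, the last position on $T$ has rank $i$. Then glue with the prescribed order on $T\cap W_h$. Treat $T'$ in the same way from right to left, using first positions and the rank $i'$. Now $(*)$ applies.

In case $(\beta)$ we have $r\ge2$, and all kernels lie on $T$. The sets $W_j\cap T$ are the windows of an $r$-uniform tight path, and $I$ translates to a subset of $[r]$ with more than $\lceil r/3\rceil$ elements. Order $T$ by the result of Section~\ref{sec:tightbridge}, with $r$ in place of $k$. Properties (B1)--(B3) carry over.

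Finally, let the prescribed orders be arbitrary. Choose $i\in I$ and let $i\in R_T$. Order $W_0\cup\dots\cup W_k$ in layers, but count all positions of $W_0$ as members of the layer of $T$. Every window then has at most $\min R_T-1$ positions in lower layers and at most $k-\max R_T$ positions in higher layers. So its rank $i$ falls in the layer of $T$. Starting from the prescribed order on $W_0$, insert the other positions of this layer from left to right so that the last position of $W_j$ on $T$ has rank $i$, for $j=1,\dots,k$. Then $W_1,\dots,W_k$ are fresh, and the order on $W_k$ is layered because $W_k$ avoids $W_0$.

Symmetrically, make $W_{h-k},\dots,W_{h-1}$ expiring, with a layered order on $W_{h-k}$. For large $h$, join $W_k$ to $W_{h-k}$ by a layered bridge, and glue. We claim that $K_j\not\subset W_{j'}$ whenever $j'<j$ and $j'\le k$. For $j\le k$ this holds because $W_j$ is fresh. For $k<j\le h-k$ it holds because $W_j\cap W_{j'}\subset W_k$, while $K_j\not\subset W_k$. For $j>h-k$ the two windows are disjoint. This claim, its mirror image, and (B1) for the layered bridge together give (B1)--(B3).
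\end{proof}

\section{Colorings without properly colored cycles}\label{sec:lower}

In this section we prove Theorem~\ref{lower}. Here $\ell\ge k/2$, so $r\ge2$. Give each vertex $v\in[n]$ the \emph{level} $\lceil v/a\rceil$, and let $D=\lceil n/a\rceil$. Color an edge by the multiset of the levels of its $q$ smallest vertices. Each color is used at most $a^qn^{k-q}$ times.

Place vertices on the positions of $W_0\cup\dots\cup W_h$, allowing repetitions, so that every window is an edge and consecutive windows have different colors. We will show that
\begin{equation}\label{goal}
h<6rD.
\end{equation}
This bounds the length of a properly colored path. It also excludes properly colored cycles, since one can wind around such a cycle arbitrarily many times.

The passage from $W_{j-1}$ to $W_j$ is called \emph{step} $j$, for $j\in\mathbb Z$. A position \emph{covers} the two steps at which it enters and leaves the window, and \emph{spans} the steps strictly between them. The two covered steps differ by $r$ or $r+1$.

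A set $L\subset W_0\cup\dots\cup W_h$ is \emph{low} if no position outside $L$ has a smaller level than a position in $L$. A step is \emph{$L$-open} if no position of $L$ covers it. If $L$ is low, then
\begin{equation}\label{span}
\text{every $L$-open step $j\in[h]$ is spanned by at most $q-1$ positions of $L$.}
\end{equation}
Otherwise $W_{j-1}\cap L=W_j\cap L$ would have at least $q$ elements, and the two windows would have the same color.

Say that $L$ is \emph{thin} on an interval $Y\subset[h]$ if any $r$ consecutive steps of $Y$ include an $L$-open one. The key point is that thinness cannot be lost in the interior of $Y$.

\begin{claim}\label{thin}
Let $L$ and $L'=L\cup\{x\}$ be low, and let $L$ be thin on $Y$. If both steps covered by $x$ lie in $Y$ at distance at least $r$ from its ends, then $L'$ is thin on $Y$.
\end{claim}

\begin{proof}
Suppose that $Q\subset Y$ consists of $r$ consecutive steps, none of them $L'$-open. No position covers two steps of $Q$. Hence $Q$ contains exactly one $L$-open step $y$, and $x$ covers it. Let $u$ and $w$ be the nearest $L$-open steps before and after $y$. By thinness they lie in $Y$, at distance at most $r$ from $y$. Also, $Q$ lies strictly between $u$ and $w$.

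Every step strictly between $u$ and $y$ is covered by a position of $L$. The other step covered by that position is at distance at least $r$, and so lies outside $[u,y]$. Thus these positions are distinct, and each of them spans $u$ or $y$. By~\eqref{span},
\[
y-u\le 2(q-1)+1<r,
\]
where we used $r\ge2$ and $r\ge3q-2$. In the same way $w-y<r$, and every position of $L$ covering a step strictly between $y$ and $w$ spans $y$ or $w$.

It follows that the other step covered by $x$ lies outside $[u,w]$. So $x$ spans $u$ or $w$, and both $u$ and $w$ are $L'$-open. We have now found $r$ distinct positions of $L'$, one for each step of $Q$, each of which spans $u$, $y$ or $w$. Apply~\eqref{span} to $L'$ at $u$ and at $w$, and to $L$ at $y$, noting that $x$ does not span $y$. This gives $r\le3(q-1)$, contrary to $q=\lceil r/3\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
For $0\le t\le D$, let $L_t$ be the set of positions of level at most $t$, and let
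\[
Y_t=[\,1+(2r+1)t,\ h-(2r+1)t\,].
\]
We show by induction that $L_t$ is thin on $Y_t$. This is clear for $L_0=\emptyset$.

For $t\ge1$, add to $L_{t-1}$, one at a time, those positions of level $t$ whose two covered steps lie in $Y_{t-1}$ at distance at least $r$ from its ends. All sets obtained in this way are low, so they are thin on $Y_{t-1}$ by Claim~\ref{thin}. The remaining positions of level $t$ cover no step of $Y_t$, because the two steps covered by a position differ by at most $r+1$. Hence $L_t$ is thin on $Y_t$.

No step in $[h]$ is $L_D$-open, so $Y_D$ has fewer than $r$ steps. Therefore $h<(4r+2)D+r\le6rD$, which is~\eqref{goal}.
\end{proof}

\section{Concluding remarks}

We close with two limitations of Theorem~\ref{main} and a question about the constant.

\paragraph{Incompatible pairs:} One may replace a coloring by an arbitrary list of forbidden pairs of edges, as in the compatibility systems mentioned in~\cite{akr}. If all pairs sharing exactly $\ell$ vertices are forbidden, then each edge lies in $O(n^{k-\ell})$ forbidden pairs, and no $(k,\ell)$-cycle survives. So an argument which only counts the conflicts at each edge cannot improve the exponent in Theorem~\ref{known}. Our proof uses the transitivity of having the same color, through Proposition~\ref{kernel}.

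\paragraph{Sparser hosts:} The degree condition in~\eqref{setup} cannot in general be lowered to the Dirac-type condition of~\cite{akr}. Let $k=3$, $20\mid n$ and $V=A\cup B\cup C$, where $|A|=|B|=9n/20$ and $|C|=n/10$. Take as edges all triples which meet $C$ and all triples with an odd number of vertices in $A$. The minimum codegree is at least $11n/20-2$. Color each edge with one vertex in $A$ and two in $B$ by its pair in $B$, and give the other edges private colors. This coloring is globally $n$-bounded.

Deleting $C$ from a tight Hamilton cycle leaves at most $n/10$ segments, so one of them contains five vertices of $B$. By parity this segment repeats the pattern $ABB$. Hence it contains $ABBA$, which gives two consecutive edges of the same color. It would be interesting to find the minimum codegree at which the color bound of Corollary~\ref{cor} becomes sufficient.

\paragraph{The constant:} Our $c$ comes from Ramsey's theorem and is very small. For graphs and properly colored cycles the asymptotically best constant is $1/2$~\cite{lo}. What is it for $3$-uniform tight cycles, where the order of magnitude is now known to be $n^2$?

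\end{document}
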